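\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{Hysteresis does not select a sliding motion on the intersection of three or more switching manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study sliding on an attracting intersection of $m$ switching manifolds, regularized by relays with hysteresis of width $2\eps$. For $m=2$, Alexander and Seidman showed that, apart from degenerate cases, the limit $\eps\to0$ selects one motion among the many allowed by Filippov's convention. We show that this is false for every $m\ge3$. First we find an open set of systems, with arbitrarily weak coupling between the relays, for which the regularized solutions have no limit. No subsequence converges, even in measure with respect to the initial point. Then we find an open set of systems for which every Filippov sliding motion is approximated, to a prescribed accuracy, by limit points of the regularized solutions. Finally, we show that the existence of the limit is undecidable when $m$ is part of the data.
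\end{abstract}

\section{Introduction}

A piecewise smooth system follows different vector fields on the two sides of a switching manifold. When both fields point towards the manifold, solutions cannot leave it, and a \emph{sliding} motion has to be defined. For a single manifold, Filippov's convention \cite{Fil} gives a unique answer: the sliding vector is the convex combination of the two fields that is tangent to the manifold.

Systems with several switches, such as multi-input relay controllers \cite{Utk} and models of gene regulation, have several switching manifolds. Near an intersection of $m$ of them there are $2^m$ vector fields, and tangency imposes only $m$ conditions on their convex combinations. For $m\ge2$ the convention therefore gives a polytope of possible velocities. A natural response is to model the switches in more detail, with a small parameter $\eps$, and to let the limit $\eps\to0$ make the choice \cite{Sei}.

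Two such regularizations are standard. One replaces each switch by a steep continuous function \cite{AS1,DG,GH,KK}. The other, which describes a thermostat or a mechanical relay, lets each switch overshoot its manifold by $\eps$ before it acts. This is \emph{hysteresis}. For one manifold it reproduces Filippov's motion \cite{Utk,BSFJ}. For two manifolds, Alexander and Seidman \cite{AS2} proved that it still selects a unique motion, apart from degenerate configurations. Their proof reduces the fast switching to a circle homeomorphism and uses its rotation number. Jeffrey, Kafanas and Simpson \cite{JKS} later showed that the selected velocity can depend erratically on parameters.

But does hysteresis select a motion on the intersection of three or more manifolds? The argument of \cite{AS2} is one-dimensional and does not extend. To our knowledge the question has remained open since that paper, even for constant vector fields that all point towards every manifold.

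Our main aim is to answer it in the negative, for every $m\ge3$ and for open sets of such systems. We blow up the hysteresis layer and, as in \cite{AS2}, regard each relay as a phase. We then use one relay as a clock, which makes the other relays act on each other in turn. The return map becomes a composition of piecewise linear shears. Maps of this kind are familiar from the study of fluid mixing \cite{MSW,ELM}, and their orbits can drift at many different speeds. We use two classical forms of this phenomenon: accelerator modes \cite{Chi} and the symbolic dynamics of strong shears \cite{AA}. All the properties that we need are proved below.

The paper is organized as follows. Section~\ref{sec:prelim} states the problem, and section~\ref{sec:normal} derives the equations in the hysteresis layer. In section~\ref{sec:weak} we show that arbitrarily weak coupling can destroy the limit (Theorem~\ref{thm:weak}). In section~\ref{sec:strong}, the main section, we show that hysteresis can leave almost all of Filippov's ambiguity in place (Theorem~\ref{thm:main}). Section~\ref{sec:high} proves undecidability (Theorem~\ref{thm:undec}). We discuss future work in section~\ref{sec:future} and conclude in section~\ref{sec:concl}.

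\section{Preliminaries and problem statement}\label{sec:prelim}

Let $(x,y)\in\R^m\times\R^d$. The switching manifolds are the hyperplanes $x_i=0$, and $\Sigma=\{x=0\}$ is their intersection. We use the maximum norm unless stated otherwise. To each \emph{mode} $\sigma\in\{-1,1\}^m$ we attach a vector field
\begin{equation}\label{eq:system}
X^\sigma:\qquad \dot x_i=-\sigma_i\,a_i^\sigma(x,y)\quad(1\le i\le m),\qquad \dot y=g^\sigma(x,y).
\end{equation}
The piecewise smooth system follows $X^\sigma$ in the orthant where $\operatorname{sign}x_i=\sigma_i$ for all $i$.

\begin{definition}
A \emph{system} is a family \eqref{eq:system} in which the functions $a_i^\sigma$ and $g^\sigma$ are bounded and Lipschitz, and $\inf a_i^\sigma>0$. It is \emph{constant} if these functions are constant. Two systems are \emph{$\delta$-close} if their functions $a_i^\sigma$, $g^\sigma$ differ by at most $\delta$ everywhere.
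\end{definition}

Thus every field points towards every manifold. This strong form of attractivity is often called nodal. The Filippov sliding motions are the Lipschitz solutions of $\dot y\in\mathcal F(y)$, where
\begin{equation}\label{eq:filippov}
\mathcal F(y)=\Big\{\sum_\sigma\mu_\sigma g^\sigma(0,y)\ \Big|\ \mu_\sigma\ge0,\ \sum_\sigma\mu_\sigma=1,\ \sum_\sigma\mu_\sigma\sigma_ia_i^\sigma(0,y)=0\ \text{for all }i\Big\}.
\end{equation}

\begin{definition}
The \emph{hysteresis regularization} with parameter $\eps>0$ has state $(x,y,\sigma)$. The point $(x,y)$ follows $X^\sigma$, and the relay $\sigma_i$ changes sign when $\sigma_ix_i$ reaches $-\eps$. Relays that reach this threshold together switch together. We always take $\sigma(0)=(1,\dots,1)$ and $x_i(0)\ge0$.
\end{definition}

After a switch, $\sigma_ix_i$ decreases from $\eps$ to $-\eps$ at a speed that is bounded above and below. Switching times therefore do not accumulate, and there is a unique solution $(x_\eps,y_\eps)$ for all $t\ge0$. After a finite time it stays in the layer $|x|\le\eps$. The solutions are uniformly Lipschitz, so they have limit points as $\eps\to0$, and it is standard that these are Filippov solutions \cite{Fil}. The problem is whether there is only one limit point.

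\begin{remark}
If $X^\sigma$ is affine in $\sigma$ and the usual rank condition holds, then $\mathcal F(y)$ is a single point, the equivalent control of \cite{Utk}. So the problem concerns systems in which the switches interact. For a constant system with $m=2$, \eqref{eq:filippov} imposes three linear equations on four weights. The rotation number, which is the same for all orbits, supplies a fourth.
\end{remark}

In our examples the components of $g^\sigma$ have a special form, for which $\mathcal F$ is easy to bound.

\begin{lemma}\label{lem:fil}
Suppose that, in all modes, $|a_m^\sigma-1|\le\delta$ and a component of $g^\sigma$ is within $\delta$ of $(1\pm\sigma_m)\sigma_j$, for a fixed sign and a fixed $j$. Then that component of every vector in $\mathcal F(y)$ has modulus at most $1+2\delta$.
\end{lemma}
\begin{proof}
The constraint with $i=m$ gives $|\sum\mu_\sigma\sigma_m|\le\delta$. The component has modulus at most $\sum\mu_\sigma(1\pm\sigma_m)+\delta$.
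\end{proof}

\section{Normalized equations in the hysteresis layer}\label{sec:normal}

\subsection{Blow up and phases}
We blow up the layer to a cube by passing to $x/\eps$, and we use the fast time $\tau=t/(2\eps)$. Let $n_i$ be the number of switches that relay $i$ has made. Its \emph{phase} is
\[
\theta_i=n_i+\tfrac12\big(1-\sigma_ix_i/\eps\big).
\]
The phase is continuous across switches, and with $'=d/d\tau$,
\begin{equation}\label{eq:phase}
\theta_i'=a_i^\sigma,\qquad y'=2\eps g^\sigma .
\end{equation}
We have $\sigma_i=1$ while $\theta_i<0$. For $\theta_i\ge0$ we have $\sigma_i=S(\theta_i)$, where $S(\theta)=(-1)^{\lfloor\theta\rfloor}$.

\begin{lemma}\label{lem:cont}
\begin{enumerate}
\item[(a)] The solution, and the $n$th switching time of each relay, depend continuously on $\eps$ and the initial point.
\item[(b)] Consider $\theta_i'=\bar a_i(S(\theta_1),\dots,S(\theta_r))$, $1\le i\le r$, with $\bar a_i>0$. Given $\tau_0,\gamma>0$, there is $\delta>0$ such that every Lipschitz curve satisfying these equations almost everywhere with error at most $\delta$ stays, for $0\le\tau\le\tau_0$, within $\gamma$ of the exact solution with the same initial value.
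\end{enumerate}
\end{lemma}
\begin{proof}
Take a convergent sequence of data. In (b) we let the errors tend to zero and take the initial phases modulo $2$. By the Arzel\`a--Ascoli theorem, a subsequence of the curves converges locally uniformly. Each limiting phase increases at a speed bounded below, so it is an integer only at isolated times. Hence the modes converge almost everywhere, and the limit solves the limiting equations in integral form.

That solution is unique. Indeed, since the phases increase, their values at any instant determine the mode on a short interval afterwards, and in a fixed mode we have a Lipschitz differential equation. This proves the continuity of the solution in (a). The switching times are values of the inverse functions of the phases, so they converge as well. Part (b) follows by contradiction, because the approximate and the exact solutions have the same limit.
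\end{proof}

\subsection{The clock}
From now on $m\ge3$. We call relay $m$ the \emph{clock} and denote its switching times by $t_1<t_2<\cdots$. On the \emph{half period} $(t_n,t_{n+1})$ we have $\sigma_m=(-1)^n$. Define
\[
T(\theta)=\int_\theta^{\theta+1}S(s)\,ds .
\]
This is a triangular wave: $T(\theta)=1-2|\theta|$ for $|\theta|\le1$, and $T(\theta+1)=-T(\theta)$.

\begin{lemma}\label{lem:read}
Let $\delta\le1/20$. Suppose that during a half period both $a_m^\sigma$ and $a_j^\sigma$ are within $\delta$ of $1$, and that $\theta_j=p\ge0$ at its start. Then its length in $\tau$ and the increment of $\theta_j$ are both $1+O(\delta)$, and
\[
\int\sigma_j\,d\tau=T(p)+O(\delta).
\]
The implied constants are absolute.
\end{lemma}
\begin{proof}
The increment of $\theta_m$ is $1$, which gives the first two claims. Then $\int\sigma_j\,d\tau=\int S(\theta_j)\,d\theta_j+O(\delta)$, and the last integral is taken from $p$ to $p+1+O(\delta)$.
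\end{proof}

\subsection{Arrival at the intersection}\label{sec:arrival}
Consider a constant system with $|a_m^\sigma-1|\le1/20$ and all $a_i^\sigma\ge4/5$. We take $y(0)=0$ and
\[
x(0)\in\mathcal B=[0,\tfrac12]^{m-1}\times[1,2].
\]
For small $\eps$ we have $9/10<t_1<3$. The other phases are nonnegative from time $5/8$ on. So $t_1$ is the time at which the solution arrives at $\Sigma$, up to $O(\eps)$. Put $\Lambda=x_m(0)/\eps$. We vary $\Lambda$ in two ways:
\begin{itemize}
\item[(E)] the initial point is $x(0)=(0,\dots,0,1)$ and $\eps$ varies;
\item[(P)] $\eps$ and $x_1(0),\dots,x_{m-1}(0)$ are fixed and $x_m(0)$ varies.
\end{itemize}
In both families the initial phases $\theta_1(0),\dots,\theta_{m-1}(0)$ do not depend on $\Lambda$. Until the clock switches, these phases therefore follow one and the same orbit of the \emph{frozen system}, obtained from \eqref{eq:phase} by fixing $\sigma_m=1$. They leave this orbit at the fast time $\tau_1=t_1/(2\eps)$, determined by
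\[
\int_0^{\tau_1}a_m^\sigma\,d\tau=\tfrac12(1+\Lambda).
\]
Consequently
\begin{equation}\label{eq:arrival}
\tau_1\text{ is an increasing Lipschitz function of }\Lambda,\text{ with slope between }\tfrac13\text{ and }\tfrac23 .
\end{equation}

\section{Weak coupling}\label{sec:weak}

We begin with systems in which the speed of each relay is almost independent of the mode.

\begin{theorem}\label{thm:weak}
Let $m\ge3$, $d=1$ and $0<\eta<1/2$. There is a nonempty open set of constant systems with
\[
\max_\sigma a_i^\sigma\le(1+\eta)\min_\sigma a_i^\sigma\quad(1\le i\le m),\qquad \mathcal F\subset[-1-\eta,1+\eta],
\]
and there are $c,\ell,C>0$, with the following property. Let $v\in[-1,1]$ and let $\eps$ be small. In each of the families (E) and (P), every interval of values of $\Lambda$ of length $\ell$ contains an interval of length $c$ on which
\begin{equation}\label{eq:line}
|y_\eps(t_1+t)-y_\eps(t_1)-vt|\le\eta t+C\eps\qquad\text{for all }t\ge0 .
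\end{equation}
\end{theorem}

\begin{corollary}\label{cor:weak}
For these systems there is a time $t_*$ such that:
\begin{enumerate}
\item[(a)] for $x(0)=(0,\dots,0,1)$, the inequalities $y_\eps(t_*)>1$ and $y_\eps(t_*)<-1$ each hold for a set of values of $1/\eps$ of positive lower density;
\item[(b)] there is no sequence $\eps_k\to0$ along which $y_{\eps_k}(t_*)$ converges in measure as a function of $x(0)\in\mathcal B$.
\end{enumerate}
\end{corollary}

\subsection{The model}
Choose an integer $L\ge4/\eta$, a small $\beta\in(0,1/20)$, a large odd integer $K\ge2L$, and an irrational $K'\in(K,K+1)$. We set $g^\sigma=(1+\sigma_m)\sigma_2$, $a_i^\sigma=1$ for $i\ge3$, and
\begin{equation}\label{eq:modelweak}
(a_1^\sigma,a_2^\sigma)=
\begin{cases}
\big(K'+L\sigma_2,\ 1\big)&\text{if }\sigma_m=1,\\[3pt]
\Big(\dfrac{K}{1-\beta\sigma_1},\ 1-\beta(\sigma_1+\beta)\Big)&\text{if }\sigma_m=-1.
\end{cases}
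\end{equation}
For $\beta$ small and $K$ large, $\max_\sigma a_i^\sigma<(1+\eta)\min_\sigma a_i^\sigma$ for every $i$. Let $\Pi$ be the map of the torus $(\R/2\Z)^2$ that sends $(\theta_1,\theta_2)$ at time $t_{2n-1}$ to its value at time $t_{2n+1}$.

\begin{lemma}\label{lem:sinks}
Let $\omega\in(-1,1)$ satisfy $K+K'+L\omega\in2\Z$, and put $w=(1-\omega)/2$. Then $(\frac12,w-1)$ is a linearly attracting fixed point of $\Pi$. On the corresponding solution, $y$ has mean velocity $\omega$.
\end{lemma}
\begin{proof}
Start at $(\theta_1,\theta_2)=(\frac12+u,\,w-1+z)$ with $u,z$ small. Each half period has length $1$ in $\tau$.

In the first half period $\sigma_m=-1$. The phase $\theta_1$ crosses a unit interval with $\sigma_1=\pm1$ in time $s_\pm=(1\mp\beta)/K$. Since $K$ is odd, the passage from $\frac12$ to $\frac12+K$ takes time $K(s_++s_-)/2=1$ and ends where $\sigma_1=-1$. Starting at $\frac12+u$ saves the time $s_+u$, which is then spent with $\sigma_1=-1$. So $\theta_1$ ends at $\frac12+K+\lambda u$, where $\lambda=s_+/s_-\in(0,1)$, and
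\[
\int\sigma_1\,d\tau=\tfrac K2(s_+-s_-)-2s_+u=-\beta-2s_+u .
\]
By \eqref{eq:modelweak}, $\theta_2$ ends at $w+z+\kappa u$, where $\kappa=2\beta s_+>0$.

In the second half period $\theta_2$ gains $1$, and $\theta_1$ gains
\[
K'+LT(w+z+\kappa u)=K'+L\omega-2L(z+\kappa u).
\]
Modulo $2$, the map is therefore
\[
\begin{pmatrix}u\\z\end{pmatrix}\mapsto
\begin{pmatrix}\lambda-2L\kappa&-2L\\ \kappa&1\end{pmatrix}
\begin{pmatrix}u\\z\end{pmatrix}.
\]
Its determinant is $\lambda\in(0,1)$. Its trace is $1+\lambda-2L\kappa$, which has modulus less than $1+\lambda$ because $0<L\kappa<1$. Hence both eigenvalues lie in the open unit disc. At the fixed point, $y$ gains $4\eps T(w)=4\eps\omega$ in each period, and a period has length $4\eps$ in $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak} and Corollary~\ref{cor:weak}}
We consider constant systems that are $\delta$-close to the model, and decrease $\delta$ finitely many times. The bounds on the speeds and on $\mathcal F$ hold for small $\delta$, the latter by Lemma~\ref{lem:fil}.

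The values $\omega$ in Lemma~\ref{lem:sinks} are finite in number, with spacing $2/L$. Every $v\in[-1,1]$ is within $\eta/2$ of one of them. Fix such an $\omega$. Let $D$ be a small closed ball around its fixed point, in a norm for which $\Pi$ is a contraction there.

We apply Lemma~\ref{lem:cont}(b) to $(\theta_1,\theta_2,\theta_m)$. For small $\delta$, a perturbed solution with $(\theta_1,\theta_2)\in D$ at time $t_{2n-1}$ is again in $D$ at time $t_{2n+1}$, whatever the other relays do. In between, $y$ gains $4\eps\big(T(\theta_2(t_{2n}))+O(\delta)\big)$ by Lemma~\ref{lem:read}, and the elapsed time is $4\eps(1+O(\delta))$. If $D$ and then $\delta$ are small, the mean velocity over each such period is within $\eta/2$ of $\omega$. Hence \eqref{eq:line} holds whenever $(\theta_1,\theta_2)\in D$ at time $t_1$.

It remains to show that this happens often. The frozen system of the model is
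\[
\theta_1'=K'+LS(\theta_2),\qquad\theta_2'=1 .
\]
Let $Z(\theta)=\int_0^\theta S$, which has period $2$. In the coordinates $(\theta_1-LZ(\theta_2),\theta_2)$ this is the linear flow with velocity $(K',1)$. Since $K'$ is irrational, every orbit is dense. By compactness there is $\tau_0$ such that every orbit enters the ball concentric with $D$, of half the radius, within time $\tau_0$.

By Lemma~\ref{lem:cont}(b), for small $\delta$ every perturbed frozen orbit enters the concentric ball of three quarters of the radius within time $\tau_0$. The speeds are bounded, so it then stays in $D$ for a time $c\in(0,1)$ that is independent of the orbit. By \eqref{eq:arrival}, the theorem follows with $\ell=3(\tau_0+1)$.

For the corollary, take $v=\pm1$. Since $t_1<3$ and $g$ is bounded, there is $t_*$ such that \eqref{eq:line} implies $\pm y_\eps(t_*)>1$ for small $\eps$. The family (E) gives (a).

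For (b), let $G_\pm(\eps)\subset\mathcal B$ be the set on which $\pm y_\eps(t_*)>1$. The family (P) gives
\[
\liminf_{\eps\to0}|G_\pm(\eps)\cap E|\ge(c/\ell)\,|E|
\]
for every box $E\subset\mathcal B$. By approximation the same holds for every measurable $E\subset\mathcal B$. Suppose that $y_{\eps_k}(t_*)\to Y$ in measure, and put $E_\pm=\{\pm Y\le0\}$. Then $|G_\pm(\eps_k)\cap E_\pm|\to0$, so both $E_+$ and $E_-$ are null sets. This is impossible, because they cover $\mathcal B$. \qed

\section{Strong coupling}\label{sec:strong}

The motions found so far are close to straight lines. We now show that, with stronger coupling, the regularized solution can follow an arbitrary path. Let $Q=[-1,1]^2$.

\begin{theorem}\label{thm:main}
Let $m\ge3$, $d=2$ and $0<\eta<1/2$. There are a constant system $\bar X$ and $\delta,C>0$ such that every system $\delta$-close to $\bar X$ has
\[
\mathcal F(y)\subset(1+\eta)Q\quad\text{for all }y,
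\]
and has the following properties. Let $\varphi:[0,\infty)\to\R^2$ be Lipschitz, with $\varphi(0)=0$ and $\dot\varphi\in Q$ almost everywhere. Let $t_*>0$, and let $\eps$ be small. Consider the estimate
\begin{equation}\label{eq:path}
|y_\eps(t_1+t)-y_\eps(t_1)-\varphi(t)|\le\eta t+C\eps\qquad\text{for }0\le t\le t_* .
\end{equation}
\begin{enumerate}
\item[(a)] If the system is constant, then in each of the families (E) and (P), every interval of values of $\Lambda$ of length $1$ contains a value for which \eqref{eq:path} holds.
\item[(b)] For any such system, constant or not, and any $y(0)$, there is $x(0)$ with $|x(0)|\le\eps$ for which $t_1=O(\eps)$ and \eqref{eq:path} holds.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For these systems, every Filippov sliding motion on $[0,t_*]$ is within $2\eta t$, at each time $t$, of a uniform limit of regularized solutions whose initial points converge to its own. For the constant systems, the solutions with the fixed initial point $x(0)=(0,\dots,0,1)$ do not converge as $\eps\to0$.
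\end{corollary}

\subsection{The model and its half-period map}
Fix a small $h\in(0,1/4]$ and put $L=4/h$. The system $\bar X$ has $a_i^\sigma=1$ for $i\ge3$, and
\begin{equation}\label{eq:modelstrong}
(a_1^\sigma,a_2^\sigma)=
\begin{cases}
(2L+L\sigma_2,\ 1)&\text{if }\sigma_m=1,\\
(1,\ 2L+L\sigma_1)&\text{if }\sigma_m=-1,
\end{cases}
\qquad
g^\sigma=\big((1+\sigma_m)\sigma_2,\ (1-\sigma_m)\sigma_1\big).
\end{equation}
In each half period one of the first two relays runs at unit speed and controls the speed of the other. Let $p_n$ be the phase of the controlling relay at time $t_n$, and $q_n$ that of the controlled relay. Thus $(p_n,q_n)=(\theta_1,\theta_2)$ for odd $n$, and $(p_n,q_n)=(\theta_2,\theta_1)$ for even $n$.

For a system $\delta$-close to $\bar X$, Lemma~\ref{lem:read} and \eqref{eq:phase} give
\begin{align}
|p_{n+1}-q_n-2L-LT(p_n)|&\le C_0L\delta,\label{eq:p}\\
|q_{n+1}-p_n-1|&\le C_0\delta,\label{eq:q}\\
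y(t_{n+1})-y(t_n)&=4\eps\big(T(p_n)\,e_n+O(\delta)\big),\label{eq:y}\\
t_{n+1}-t_n&=2\eps(1+O(\delta)).\label{eq:t}
\end{align}
Here $e_n=(0,1)$ for odd $n$ and $e_n=(1,0)$ for even $n$. The constant $C_0$ and the implied constants are absolute. We choose $\delta\le\min(h,1/20)$ with $C_0L\delta\le2$.

\subsection{Prescribing the velocity}
For a continuous function on a compact interval, $\osc$ denotes the length of its range.

\begin{lemma}\label{lem:cover}
Let the initial point and $\eps$ depend continuously on a parameter in a compact interval $I$, with $\theta_1,\theta_2\ge0$ at time $t_1$. Suppose that $\osc p_1\ge3$ and $\osc q_1\le1$ on $I$. Then for any $u_1,\dots,u_N\in[-1,1]$ there is a parameter in $I$ for which
\[
|T(p_n)-u_n|\le2h,\qquad 1\le n\le N .
\]
\end{lemma}
\begin{proof}
Let $W_n\subset[0,1]$ be a closed interval of length $h$ containing $(1-u_n)/2$. On $W_n+2\Z$ we have $|T-u_n|\le2h$. The values of $T$ at the two ends of $W_n$ differ by $2h$. By Lemma~\ref{lem:cont}(a), all $p_n$ and $q_n$ are continuous on $I$.

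Put $I_0=I$, and suppose that $\osc p_n\ge3$ and $\osc q_n\le1$ on a compact interval $I_{n-1}$. Then $p_n(I_{n-1})$ contains a translate of $W_n$ by an even integer. So there is a compact interval $I_n\subset I_{n-1}$ that $p_n$ maps exactly onto this translate.

We compare \eqref{eq:p} at two parameters in $I_n$ that are mapped to the two ends of the translate. This gives, on $I_n$,
\[
\osc p_{n+1}\ge2Lh-1-2C_0L\delta\ge8-1-4=3 .
\]
By \eqref{eq:q}, also on $I_n$,
\[
\osc q_{n+1}\le h+2C_0\delta\le2h\le1 .
\]
The construction therefore continues, and any parameter in $I_N$ has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
The bound on $\mathcal F$ follows from Lemma~\ref{lem:fil} when $2h\le\eta$. We next check the hypothesis of Lemma~\ref{lem:cover}.

In case (a), let $\Lambda$ run through an interval of length $1$. By section~\ref{sec:arrival}, the point $(p_1,q_1)=(\theta_1,\theta_2)(t_1)$ runs along an orbit of the frozen system for a fast time between $1/3$ and $2/3$. On that orbit $\theta_1'\ge L-\delta$ and $0<\theta_2'\le1+\delta$. Since $L\ge16$, we get $\osc p_1\ge3$ and $\osc q_1\le1$.

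In case (b), fix $\eps$ and take
\[
x_2(0)=\eps(1-2s),\quad s\in[0,\tfrac12],\qquad x_i(0)=\eps\quad(i\ne2).
\]
Then $\theta_2(0)=s$ and all other phases start at $0$. So $(0,t_1)$ is a complete half period, and \eqref{eq:p}--\eqref{eq:t} hold for $n=0$ with $t_0=0$ and $(p_0,q_0)=(s,0)$. Hence $t_1=O(\eps)$, $\osc p_1\ge L-4\ge3$ and $\osc q_1\le\frac12+h\le1$.

In either case let $\eps_*$ be one of the values of $\eps$ in the family. Then $\eps=\eps_*(1+O(\eps_*))$ throughout the family. Put $\Delta=4\eps_*$ and, for $k\ge0$,
\[
(u_{2k+2},u_{2k+1})=\frac{\varphi((k+1)\Delta)-\varphi(k\Delta)}{\Delta}\in Q .
\]
Apply Lemma~\ref{lem:cover} with $N=2\lceil2t_*/\Delta\rceil$. For the resulting solution, summing \eqref{eq:y} and \eqref{eq:t} gives, for $2k\le N$,
\begin{align*}
t_{2k+1}-t_1&=k\Delta\,\big(1+O(h+\eps)\big),\\
y(t_{2k+1})-y(t_1)&=\varphi(k\Delta)+k\Delta\,O(h+\eps).
\end{align*}
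For small $h$ and $\eps$ these times extend beyond $t_1+t_*$. Both $y$ and $\varphi$ have Lipschitz constant at most $3$. Hence the left-hand side of \eqref{eq:path} is at most $C(h+\eps)t+C\eps$, with $C$ absolute. We choose $h$ with $Ch\le\eta/2$, and \eqref{eq:path} follows for small $\eps$.

For the corollary, let $\bar y$ be a Filippov sliding motion, extended as a constant after $t_*$. Put $\varphi=(\bar y-\bar y(0))/(1+\eta)$. Then $\dot\varphi\in Q$ and $|\bar y(t)-\bar y(0)-\varphi(t)|\le\eta t$. Part (b) and the Arzel\`a--Ascoli theorem give the first claim.

For the second, apply part (a) to the family (E), with $\varphi(t)=(\pm t,0)$. This gives two sequences $\eps\to0$. At a large fixed time, the first component of $y_\eps$ exceeds $1$ along one sequence and is below $-1$ along the other. \qed

\section{Higher codimension}\label{sec:high}

One might still hope for a test that recognizes the systems for which the limit exists. We show that there is none. The proof adapts the simulation of machines by piecewise affine dynamics \cite{KCG,AMP}. It uses Bennett's devices of keeping a history and undoing intermediate calculations \cite{Ben}.

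\begin{theorem}\label{thm:undec}
No algorithm decides, given $m$ and a constant system with rational coefficients and $d=1$, whether $y_\eps(1)$ converges as $\eps\to0$, where $x(0)=(\eps,\dots,\eps)$ and $y(0)=0$.
\end{theorem}

With these initial data all phases start at $0$. Their evolution in $\tau$ does not depend on $\eps$, and $y_\eps=2\eps Y(\tau)$ with $Y(\tau)=\int_0^\tau g^\sigma$. So $y_\eps(1)$ converges exactly when $Y(\tau)/\tau$ converges as $\tau\to\infty$.

\begin{lemma}\label{lem:program}
Let $P_1,\dots,P_r$ be registers with values in $\R/2\Z$, initially $0$. Consider a finite list, repeated cyclically, of instructions of the forms
\[
P_i\leftarrow P_i+\alpha+cT(P_j)\quad(i\ne j,\ \alpha,c\in\mathbb Q),\qquad Y\leftarrow Y+1-T(P_j).
\]
One can construct a rational constant system that executes this list, with each cycle taking the same fast time.
\end{lemma}
\begin{proof}
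Pad the list with empty instructions to length $2^b$, where $b\ge1$. Introduce $b$ relays with the constant speeds $1,\frac12,\dots,2^{1-b}$. For $n<\tau<n+1$ their signs are the binary digits of $n$ modulo $2^b$. The other coefficients may therefore depend on this residue, and in particular on $(-1)^n$.

Introduce $r$ further relays, and put $P_i=\theta_i(n)-n$ modulo $2$ at integer times $n$. By default their speeds are $1$ and $g=0$, so that the registers and $Y$ do not change. If relay $j$ has speed $1$ on $(n,n+1)$, then
\[
\int_n^{n+1}(-1)^n\sigma_j\,d\tau=(-1)^nT(P_j+n)=T(P_j).
\]
To execute the first instruction, give relay $i$ the speed $1+2M+\alpha+(-1)^nc\,\sigma_j$, with an integer $M$ large enough to make it positive. To execute the second, put $g=1-(-1)^n\sigma_j$.
\end{proof}

As long as $|P_j|\le\frac12$, these instructions can add a rational constant to $P_i$, or a rational multiple of $|P_j|$. They can also add a rational multiple of $P_j$: shift $P_j$ by $\frac12$, use $|P_j+\frac12|-\frac12=P_j$, and shift it back. The second instruction adds $2|P_j|$ to $Y$.

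\begin{proof}[Proof of Theorem~\ref{thm:undec}]
It is undecidable whether a two-counter machine halts when started with empty counters \cite{Min}. Given such a machine, attach the output $o=0$ to each of its states. Replace halting by an increment of the first counter, followed by an endless loop. The loop alternately empties the first counter into the second with output $1$, and the second into the first with output $0$. Each transfer doubles the amount moved, and both kinds take the same number of steps per unit.

The lengths of successive transfers then have ratio tending to $2$. So the averages of the output have both $1/3$ and $2/3$ as limit points if the original machine halts. Otherwise they are identically $0$.

Encode a configuration with state number $q$ and counters $n_1,n_2$ as
\[
V=(q,\,o,\,2^{-n_1},\,2^{-n_2},\,H)\in\R^5,
\]
where $H\in[0,1]$ is initially $0$. Fix the state, and require each counter coordinate to lie either in $\{1\}$ or in $[0,\frac12]$. This gives finitely many disjoint compact rational boxes $B_1,\dots,B_N$, some sides of which are points. On $B_j$, one step of the machine is an injective affine map $A_j$, where we let
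\[
H\mapsto\frac{H+2j-2}{2N}.
\]
The images $A_j(B_j)$ are boxes, and the rule for $H$ makes them disjoint. So the step map $f$ has an inverse of the same kind.

For a large integer $M$, each component of $f$ is given on $\bigcup B_j$ by
\[
\max_j\big(A_j(V)-M\operatorname{dist}(V,B_j)\big),
\]
where we take the corresponding component of $A_j$. The distance to a box is a maximum of affine functions, and $\max(a,b)=(a+b+|a-b|)/2$. So $f$, and likewise $f^{-1}$, can be evaluated by finitely many rational affine operations and absolute values.

Translate $V$ so that the initial configuration is $0$. This leaves the coordinate $o$ unchanged. Then scale all variables by a small rational $\rho>0$, so that every value occurring in the calculation below lies in $[-\frac12,\frac12]$. This is possible because $V$ stays in a compact set.

Let $V'$ be a second block of five registers, initially $0$. One cycle of the program is
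\[
V'\leftarrow V'+f(V),\qquad V\leftarrow V-f^{-1}(V'),\qquad V\leftarrow V+V',\qquad V'\leftarrow V'-V,
\]
followed by adding twice the modulus of the output register to $Y$. In the first two operations, intermediate values are computed in auxiliary registers. These are then reset to $0$ by undoing the additions in reverse order.

Each cycle replaces $(V,0)$ by $(f(V),0)$ and adds $2\rho o$ to $Y$. By Lemma~\ref{lem:program} we obtain, effectively, a rational constant system for which $Y(\tau)/\tau$ converges if and only if the original machine does not halt.
\end{proof}

\section{Future work}\label{sec:future}

Our results for fixed initial points concern constant systems. For fields that vary in space, Theorem~\ref{thm:main}(b) allows the initial point to move within the layer, and we have not removed this freedom. We also have not determined the least $m$ for which Theorem~\ref{thm:undec} holds.

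It would be interesting to know whether the limit is unique for most constant systems near a fixed decoupled one with nonresonant speeds. In Theorem~\ref{thm:weak} the speeds are close to resonance, and the ratio of the speeds of the first two relays grows as $\eta\to0$.

\section{Conclusions}\label{sec:concl}

Hysteresis resolves the ambiguity of Filippov's convention on the intersection of two switching manifolds because the fast dynamics there has a single rotation number. We have shown that a third manifold is enough to destroy this selection, even when every vector field points towards every manifold. For open sets of weakly coupled systems, the regularized solutions fail to converge in measure along any subsequence. For open sets of strongly coupled systems, their limit points approximate all Filippov sliding motions. In unrestricted codimension, convergence is undecidable. The sliding motion of a system with three or more interacting relays is therefore, in general, not determined by its vector fields and the presence of a small hysteresis.

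\end{document}
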